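# Accelerated Sliding Method for Online Convex Optimization with Few Constraint Evaluations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online convex optimization with functional constraints models repeated decisions that must remain feasible while costs change adversarially. Existing dimension-free methods use on the order of $T$ constraint evaluations to reach the optimal regret over $T$ rounds. We propose an online accelerated constraint sliding (OACS) method for convex smooth constraints with condition number $\kappa$. Given a budget of $Q\le T$ evaluations, OACS plays a feasible point in every round and has regret $\mathcal O(\sqrt T+T\min\{1,(\kappa/Q^2)^{1/3},\kappa/Q\})$. We prove a matching lower bound, which holds for randomized learners even if they need to satisfy the constraint only on average. For fixed $\kappa$, therefore, $\Theta(\sqrt T)$ evaluations are necessary and sufficient for optimal regret. For strongly convex losses, a variant (SC-OCS) attains logarithmic regret with $\mathcal O(\log T)$ evaluations, and this number is also optimal.

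## 1. Introduction

Many repeated decisions are subject to a fixed constraint that is expensive to check. A classifier trained on a data stream may have to keep its error on a large reference sample below a threshold, as in Neyman–Pearson classification (Rigollet and Tong 2011). A portfolio rebalanced in every period may have to respect a risk limit computed from many scenarios. A dispatcher reacting to volatile prices may face operating limits that only a simulator can verify. These are problems of online convex optimization (OCO) with functional constraints. In each of them a round brings one cheap observation, whereas a constraint evaluation requires a pass over a data set or a run of a model.

We study OCO over the feasible set
$$K:=\{x\in X: g(x)\le 0\},\qquad g:=\max_{1\le i\le m}g_i. \tag{1}$$
The set $X$ is a known compact convex subset of a Euclidean space, with diameter at most $D$. The functions $g_i$ are unknown, differentiable, and satisfy, for some $L>0$,
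$$0\le g_i(v)-g_i(u)-\langle\nabla g_i(u),v-u\rangle\le \tfrac L2\|v-u\|^2,\qquad \forall u,v\in X. \tag{2}$$
A *constraint evaluation*, or *query*, at a point of $X$ returns the values and gradients of all $g_i$ at that point.

In round $t=1,\dots,T$, the learner may make queries and then plays $x_t$. It incurs a convex loss $f_t(x_t)$ and observes a subgradient $c_t\in\partial f_t(x_t)$ with $\|c_t\|\le G$. Playing a point reveals nothing about $g$. The learner must keep $x_t\in K$ in every round, may make at most $Q$ queries in total, and seeks to minimize
$$\mathrm{Reg}_T:=\sum\nolimits_{t=1}^T f_t(x_t)-\min_{y\in K}\sum\nolimits_{t=1}^T f_t(y).$$
As is usual for methods that never violate the constraints, we assume that a strictly feasible point is available.

**Assumption 1.** The learner knows $G$, $D$, $L$, a number $\gamma>0$, and a point $x^{\rm sl}\in X$ with $g(x^{\rm sl})\le-\gamma$.

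We call $\kappa:=LD^2/\gamma$ the *condition number*. It does not change when $g$ is rescaled. Let $\mathcal R(T,Q)$ be the smallest worst-case expected regret of a randomized learner, maximized over the dimension and over $X$ and $x^{\rm sl}$. We write $[u]_+:=\max\{u,0\}$.

### 1.1. Related Literature and Research Objective

With one projection onto $K$ per round, online gradient descent has regret $\mathcal O(\sqrt T)$ for convex losses (Zinkevich 2003) and $\mathcal O(\log T)$ for strongly convex losses (Hazan et al. 2007). Both orders are optimal (Abernethy et al. 2008).

A large literature replaces the projection with cheaper access to the constraints. The closest study is Levy and Krause (2019). For a smooth constraint, they recover both regret orders with logarithmically many value and gradient calls per round. Without smoothness, Hutchinson and Alizadeh (2025) obtain $\mathcal O(\sqrt T)$ regret and feasible actions with one query per round. Garber and Kretzu (2022) and Mhammedi (2022, 2025) use separation or membership oracles, with at least order $T$ calls in their worst-case bounds. Methods with long-term constraints (Mahdavi et al. 2012, Yu and Neely 2020) allow infeasible actions but still access the constraints in every round. A logarithmic number of projections suffices for stochastic, smooth and strongly convex objectives (Zhang et al. 2013), but that result does not cover adversarial losses.

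The standard way to save calls is to repeat each action for a block of rounds. This gives regret of order $T/\sqrt Q$, which is the best possible for a learner that changes its action only $Q$ times (Chen et al. 2020). Sharp trade-offs between regret and calls were recently obtained for linear optimization oracles (Aggarwal 2026, Weibel et al. 2026). We know of no such result for constraint evaluations, and of no dimension-free method that reaches optimal regret with $o(T)$ of them. We therefore ask: *how many constraint evaluations does no-regret learning require?*

Offline results suggest that the answer may be far smaller than $T$. Gradient sliding (Lan 2016) reuses an expensive gradient over many cheap steps. Zhang and Lan (2022) minimize over smooth constraints to accuracy $\varepsilon$ with $\mathcal O(1/\sqrt\varepsilon)$ evaluations. Wu et al. (2026) obtain the same count for monotone variational inequalities. They linearize the constraints at an accelerated point and keep that model through many proximal steps. Each step is regularized toward both the previous iterate and an outer anchor, and the inner iterates are then averaged. Our methods are built on this idea. Their guarantee, however, concerns the approximate feasibility of one final average. An online learner is charged for every point it plays, and each of those points must be feasible.

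Our objective is to adapt sliding to this requirement and to determine $\mathcal R(T,Q)$ up to absolute constants.

### 1.2. Organization and Main Results

Section 2 presents the online accelerated constraint sliding (OACS) method. Together with the lower bound of Section 4, it shows that, for all $\kappa>0$ and $1\le Q\le T$,
$$\mathcal R(T,Q)=\Theta\big(GD\,(\sqrt T+T\,\Psi)\big),\qquad \Psi:=\min\Big\{1,\ \Big(\frac{\kappa}{Q^2}\Big)^{1/3},\ \frac{\kappa}{Q}\Big\}. \tag{3}$$
The three terms of $\Psi$ are active for $Q\le\sqrt\kappa$, $\sqrt\kappa\le Q\le\kappa^2$, and $Q\ge\kappa^2$, respectively. For fixed $\kappa$, this improves the trade-off from $T/\sqrt Q$ to $\sqrt T+T/Q$. It lowers the number of evaluations needed for optimal regret from order $T$ to order $\sqrt T$.

Section 3 treats strongly convex losses, for which $\mathcal O(\log T)$ evaluations give $\mathcal O(\log T)$ regret. Section 4 proves that both methods are optimal, including the dependence of their evaluation counts on the condition number. It also shows that exact projections do not improve (3) when $Q\ge\kappa^2$. Section 5 concludes.

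## 2. Online Accelerated Constraint Sliding (OACS)

Algorithm 1 states the method for convex losses. It is deterministic, so its guarantees hold against adaptive adversaries.

### 2.1. Overview of OACS

---

**Algorithm 1.** Online Accelerated Constraint Sliding (OACS)

**Input:** stage length $B\in\mathbb N$ and momentum parameter $\theta\in(0,1]$.

**Initialization:** $z_0=a_0=\bar x_0=x^{\rm sl}$, $v_0=0$, $c_0=0$, and
$$\Lambda=\frac{GD}{\gamma},\qquad \eta=\frac{D}{G\sqrt T},\qquad \beta=(1-\theta)\frac GD\sqrt{\frac{\theta T}{B}}.$$

**For** $k=1,\dots,N:=\lceil T/B\rceil$:

1. Query the constraints at $\underline x_k=(1-\theta)\bar x_{k-1}+\theta a_{k-1}$ and form
$$\ell_k(z)=\max_{1\le i\le m}\big[g_i(\underline x_k)+\langle\nabla g_i(\underline x_k),z-\underline x_k\rangle\big]_+. \tag{4}$$
2. For each round $t\in\mathcal T_k:=\{(k-1)B+1,\dots,kB\}$, compute
$$z_t=\operatorname*{argmin}_{z\in X}\ \langle c_{t-1},z\rangle+\Lambda\ell_k(z)+\tfrac{\Lambda\theta L}{2}\|z-a_{k-1}\|^2+\tfrac\beta2\|z-\bar x_{k-1}\|^2+\tfrac1{2\eta}\|z-z_{t-1}\|^2, \tag{5}$$
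$$w_t=(1-\theta)\bar x_{k-1}+\theta z_t,\qquad \pi_t=\ell_k(z_t)+\tfrac{\theta L}2\|z_t-a_{k-1}\|^2,\qquad u_t=(1-\theta)v_{k-1}+\theta\pi_t.$$
Then play
$$x_t=\frac{\gamma w_t+u_t x^{\rm sl}}{\gamma+u_t} \tag{6}$$
and observe $c_t$.
3. Let $a_k$, $\bar x_k$ and $v_k$ be the averages over $t\in\mathcal T_k$ of $z_t$, $w_t$ and $u_t$, respectively.

---

OACS has two levels. Each stage $k$ makes one query, and each round $t$ makes one proximal step. If $B$ does not divide $T$, we complete the last stage with fictitious rounds in which $c_t=0$.

#### 2.1.1. Constraint Linearization and Sliding

The model $\ell_k$ is fixed throughout stage $k$, but the action responds to every new loss. This is how OACS escapes the $T/\sqrt Q$ barrier for blocked learners. The first quadratic term in (5) charges for the error of the model. Its center $a_{k-1}$ is then replaced by the average of the stage's iterates, which makes the charges telescope.

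For $m=1$, the solution of (5) is the projection onto $X$ of a point depending on one multiplier in $[0,\Lambda]$. A scalar search finds it without any query.

#### 2.1.2. Feasibility Correction and Momentum

The number $u_t$ is a computable upper bound on the violation at $w_t$. Step (6) moves $w_t$ toward $x^{\rm sl}$ far enough to cancel this bound. Quadratic upper models of constraints go back at least to Auslender et al. (2010), and retraction toward an interior point is used by Levy and Krause (2019) and Mhammedi (2022).

The points $\underline x_k$ and $w_t$ follow Nesterov's (2004) acceleration scheme with a constant weight. Playing averaged points also appears in Cutkosky (2019). A small $\theta$ reduces the linearization error, but it makes $w_t$ lag behind $z_t$. The term with weight $\beta$ pays for this lag. Balancing the two effects produces the middle regime of (3).

### 2.2. Regret Analysis of OACS

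Let $h:=[g]_+$. The model $\ell_k$ is convex and nonnegative, and (2) gives
$$\ell_k(z)\le h(z)\le\ell_k(z)+\tfrac L2\|z-\underline x_k\|^2,\qquad\forall z\in X. \tag{7}$$
In particular, $\ell_k$ vanishes on $K$. We fix a comparator $y\in K$ and write $d_t:=\|y-z_t\|^2$.

Lemma 1 is the usual three-point inequality, stated with several centers.

**Lemma 1.** *Let $q$ be convex on $X$, let $\rho_j\ge0$, and let $z^+$ minimize $q(z)+\sum_j\frac{\rho_j}2\|z-p_j\|^2$ over $X$. Then, for all $y\in X$,*
$$q(z^+)-q(y)+\sum\nolimits_j\tfrac{\rho_j}2\|z^+-p_j\|^2\le\sum\nolimits_j\tfrac{\rho_j}2\big(\|y-p_j\|^2-\|y-z^+\|^2\big).$$

*Proof.* The objective is strongly convex with modulus $\sum_j\rho_j$. Its value at $y$ therefore exceeds its minimum by at least $\frac12\sum_j\rho_j\|y-z^+\|^2$. ∎

Lemma 2 shows that all actions are feasible and that the total correction is controlled by the terms $\pi_t$ appearing in (5).

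**Lemma 2.** *In every round, $x_t\in K$ and $\|x_t-w_t\|\le Du_t/\gamma$. Moreover, $\sum_{t=1}^{NB}u_t\le\sum_{t=1}^{NB}\pi_t$.*

*Proof.* All iterates lie in $X$, and $u_t\ge0$. We show by induction that $h(\bar x_k)\le v_k$. This holds for $k=0$. For $t\in\mathcal T_k$ we have $w_t-\underline x_k=\theta(z_t-a_{k-1})$. By (7), the convexity of $\ell_k$, and $\ell_k(\bar x_{k-1})\le h(\bar x_{k-1})\le v_{k-1}$,
$$h(w_t)\le(1-\theta)\ell_k(\bar x_{k-1})+\theta\ell_k(z_t)+\tfrac{\theta^2L}2\|z_t-a_{k-1}\|^2\le u_t.$$
Averaging over the stage and using the convexity of $h$ gives $h(\bar x_k)\le v_k$.

By the convexity of $g$, we now get $g(x_t)\le(\gamma u_t-u_t\gamma)/(\gamma+u_t)=0$. Also, $\|x_t-w_t\|=\frac{u_t}{\gamma+u_t}\|x^{\rm sl}-w_t\|\le Du_t/\gamma$.

Finally, let $\bar\pi_k$ be the average of $\pi_t$ over $\mathcal T_k$, so that $v_k=(1-\theta)v_{k-1}+\theta\bar\pi_k$. Summing over $k$ and using $v_0=0$ yields
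$$\theta\sum\nolimits_{k=1}^Nv_k+(1-\theta)v_N=\theta\sum\nolimits_{k=1}^N\bar\pi_k.$$
Drop the term $(1-\theta)v_N\ge0$ and multiply by $B/\theta$. ∎

Proposition 1 bounds the progress of a single round.

**Proposition 1.** *For $t\in\mathcal T_k$, define*
$$E_t:=\langle c_{t-1},z_{t-1}-y\rangle+\Lambda\pi_t+\tfrac\beta2\|z_t-\bar x_{k-1}\|^2-\tfrac\eta2\|c_{t-1}\|^2.$$
*Then*
$$E_t\le\tfrac1{2\eta}(d_{t-1}-d_t)+\tfrac{\Lambda\theta L}2\big(\|y-a_{k-1}\|^2-d_t\big)+\tfrac\beta2\big(\|y-\bar x_{k-1}\|^2-d_t\big). \tag{8}$$

*Proof.* Apply Lemma 1 to (5) and use $\ell_k(y)=0$. This shows that the right side of (8) is at least
$$\langle c_{t-1},z_t-y\rangle+\Lambda\pi_t+\tfrac\beta2\|z_t-\bar x_{k-1}\|^2+\tfrac1{2\eta}\|z_t-z_{t-1}\|^2.$$
This quantity is at least $E_t$, because $\langle c_{t-1},z_{t-1}-z_t\rangle\le\frac\eta2\|c_{t-1}\|^2+\frac1{2\eta}\|z_t-z_{t-1}\|^2$. ∎

Summing (8) over a stage gives a bound that telescopes across stages.

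**Proposition 2.** *Let*
$$V_k:=\tfrac1{2\eta}d_{kB}+\tfrac{\Lambda\theta LB}2\|y-a_k\|^2+\tfrac{\beta B}{2\theta}\|y-\bar x_k\|^2.$$
*Then $\sum_{t\in\mathcal T_k}E_t\le V_{k-1}-V_k$ for every $k\ge1$.*

*Proof.* By Jensen's inequality, $\sum_{t\in\mathcal T_k}d_t\ge B\|y-a_k\|^2$. Since $\bar x_k=(1-\theta)\bar x_{k-1}+\theta a_k$, we also have $\|y-\bar x_k\|^2\le(1-\theta)\|y-\bar x_{k-1}\|^2+\theta\|y-a_k\|^2$. Equivalently,
$$\|y-\bar x_{k-1}\|^2-\|y-a_k\|^2\le\tfrac1\theta\big(\|y-\bar x_{k-1}\|^2-\|y-\bar x_k\|^2\big).$$
Sum (8) over $\mathcal T_k$ and insert these two inequalities. ∎

Theorem 1 combines Lemma 2 and Proposition 2 into a regret bound.

**Theorem 1.** *OACS makes $\lceil T/B\rceil$ queries, plays only points of $K$, and satisfies*
$$\mathrm{Reg}_T\le GD\Big(\sqrt T+\frac{\kappa\theta B}2+(1-\theta)\sqrt{\frac{TB}\theta}\Big).$$

*Proof.* Sum Proposition 2 over $k$, and add the inequality $\langle c_{NB},z_{NB}-y\rangle\le\frac\eta2\|c_{NB}\|^2+V_N$. Writing $k(t)$ for the stage of round $t$, we obtain
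$$\sum\nolimits_{t=1}^{NB}\Big(\langle c_t,z_t-y\rangle+\Lambda\pi_t+\tfrac\beta2\|z_t-\bar x_{k(t)-1}\|^2\Big)\le\tfrac{\eta G^2T}2+V_0. \tag{9}$$
For $t\le T$, the convexity of $f_t$, Lemma 2 and the identity $w_t-z_t=(1-\theta)(\bar x_{k(t)-1}-z_t)$ give
$$f_t(x_t)-f_t(y)\le\langle c_t,z_t-y\rangle+\Lambda u_t+(1-\theta)G\|z_t-\bar x_{k(t)-1}\|.$$
If $\theta=1$, the last term vanishes. Otherwise it is at most $\frac\beta2\|z_t-\bar x_{k(t)-1}\|^2+\frac{(1-\theta)^2G^2}{2\beta}$.

Sum over $t\le T$. The fictitious rounds have $c_t=0$, and their other terms in (9) are nonnegative. Hence $\sum u_t\le\sum\pi_t$ and (9) yield
$$\mathrm{Reg}_T\le\frac{\eta G^2T}2+\frac{D^2}{2\eta}+\frac{\Lambda\theta LBD^2}2+\frac{\beta BD^2}{2\theta}+\frac{(1-\theta)^2G^2T}{2\beta},$$
where the last two terms are absent if $\theta=1$. Substituting $\Lambda$, $\eta$ and $\beta$ completes the proof. ∎

### 2.3. Regret Rate and Evaluation Complexity of OACS

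It remains to choose $B$ and $\theta$ for a given budget.

**Corollary 1.** *Let $1\le Q\le T$, $B=\lceil T/Q\rceil$ and $\theta=\min\{1,(Q/\kappa^2)^{1/3}\}$. Then OACS makes at most $Q$ queries, and $\mathrm{Reg}_T\le GD(\sqrt T+3T\Psi)$.*

*Proof.* We have $\lceil T/B\rceil\le Q$ and $B\le2T/Q$. Theorem 1 therefore gives
$$\frac{\mathrm{Reg}_T}{GD}\le\sqrt T+T\Big(\frac{\kappa\theta}Q+(1-\theta)\sqrt{\frac2{\theta Q}}\Big).$$
If $Q\ge\kappa^2$, then $\theta=1$ and the bracket equals $\kappa/Q=\Psi$. Otherwise the bracket is at most $(1+\sqrt2)(\kappa/Q^2)^{1/3}$. This proves the claim unless $\Psi=1$, in which case the trivial bound $\mathrm{Reg}_T\le GDT$ applies. ∎

Two consequences are worth recording. First, if $\kappa\le\sqrt T$, then $\theta=1$ and $Q=\lceil\kappa\sqrt T\rceil$ give $\mathrm{Reg}_T\le2GD\sqrt T$. This is within a factor of two of the standard guarantee of projected online gradient descent, and it is free of $\kappa$. Second, neither the regret nor the number of queries depends on the dimension or on $m$.

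## 3. Strongly Convex Online Constraint Sliding (SC-OCS)

Suppose now that the losses are $\mu$-strongly convex for a known $\mu>0$, so that
$$f_t(y)\ge f_t(x_t)+\langle c_t,y-x_t\rangle+\tfrac\mu2\|y-x_t\|^2,\qquad\forall y\in X.$$
The relevant condition number becomes $\chi:=\kappa\,(1+G/(\mu D))$. Algorithm 2 uses the curvature of the losses to lengthen the stages geometrically.

### 3.1. Overview of SC-OCS

---

**Algorithm 2.** Strongly Convex Online Constraint Sliding (SC-OCS)

**Initialization:** $z_0=a_0=x^{\rm sl}$, $c_0=0$, $\Lambda=(G+\mu D)D/\gamma$, and $W_0=\rho:=\Lambda L=\mu\chi$.

**For** $k=1,2,\dots$:

1. Query the constraints at $\underline x_k=a_{k-1}$ and form $\ell_k$ by (4). Let $\mathcal T_k$ consist of the next $B_k=\lfloor W_{k-1}/\rho\rfloor$ rounds.
2. For each $t\in\mathcal T_k$, compute
$$z_t=\operatorname*{argmin}_{z\in X}\ \langle c_{t-1},z\rangle+\Lambda\ell_k(z)+\tfrac\rho2\|z-a_{k-1}\|^2+\tfrac{\mu(t-1)}4\|z-z_{t-1}\|^2. \tag{10}$$
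Set $w_t=z_t$ and $u_t=\ell_k(z_t)+\frac L2\|z_t-a_{k-1}\|^2$. Play $x_t$ given by (6), and observe $c_t$.
3. Set $W_k=W_{k-1}+\mu B_k/2$ and
$$a_k=\frac{(W_{k-1}-\rho B_k)\,a_{k-1}+(\rho+\mu/2)\sum_{t\in\mathcal T_k}z_t}{W_k}. \tag{11}$$

---

SC-OCS differs from OACS in three respects. First, it uses no momentum. Second, half of the strong convexity is spent on the usual stepsize of order $1/(\mu t)$. Third, the other half is added to the weight $W_k$ of the anchor. A stage uses up weight $\rho$ per round, so a heavier anchor supports a longer stage. The method does not need to know $T$.

### 3.2. Regret and Evaluation Complexity of SC-OCS

The analysis parallels Section 2.2, and the proofs are given in Appendix A.

**Theorem 2.** *SC-OCS plays only points of $K$. For every $T\ge1$,*
$$\mathrm{Reg}_T\le\frac{G^2}\mu(1+\ln T)+\frac{\kappa D(G+\mu D)}2.$$

**Proposition 3.** *In the first $T$ rounds, SC-OCS makes at most $1+(1+4\chi)\ln(1+T/(2\chi))$ queries.*

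The condition number thus enters the regret only through an additive constant. Compared with evaluating the constraint in every round, the number of queries falls exponentially.

## 4. Lower Complexity Bounds

Our lower bounds use a single constraint and an oblivious adversary. They hold for a wider class of learners than was allowed above. Here a *learner* is any measurable randomized rule that, on every transcript, plays points of $X$ and makes at most $Q$ queries. It may play infeasible points, and it sees all of $f_t$ after round $t$. We bound the penalized regret
$$\mathrm{Reg}_T^+:=\mathrm{Reg}_T+\Lambda_0\sum\nolimits_{t=1}^Tg(x_t),\qquad\Lambda_0:=\frac{GD}{12\gamma}.$$
If the learner satisfies even the long-term constraint $\mathbb E\sum_tg(x_t)\le0$, then $\mathbb E\,\mathrm{Reg}_T\ge\mathbb E\,\mathrm{Reg}_T^+$. Below, $c$ denotes a positive absolute constant whose value may vary between statements.

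### 4.1. Hard Instances

Let $R:=D/3$ and
$$X:=\{x=(\omega,s)\in\mathbb R^d\times\mathbb R:\ \|\omega\|\le R,\ |s|\le R\},\qquad x^{\rm sl}:=(0,R).$$
The diameter of $X$ is less than $D$.

The rounds will be divided into blocks, and each block rewards movement in a new direction. Moving that way is cheap only if the learner also moves along $r$ hidden directions, which its queries uncover one at a time. Each such chain is a version of Nesterov's (2004) worst-case quadratic. We hide the chains by flat regions and a random rotation, following Woodworth and Srebro (2016) and Carmon et al. (2020). Tying a fresh chain to each block prevents the learner from spending its queries in advance.

Fix integers $M,r\ge1$ and a scale $\tau>0$, and let $\sigma:=\tau/(24r^{3/2})$. Take orthonormal vectors $e_{i,j}\in\mathbb R^d$ for $1\le i\le M$ and $0\le j\le r$. Write $\omega_{i,j}:=\langle e_{i,j},\omega\rangle$. Put $\xi_{i,0}:=\omega_{i,0}/\sqrt r$, and $\xi_{i,j}:=\omega_{i,j}$ for $j\ge1$. Define
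$$\phi_i(\omega):=[\omega_{i,0}-\tau]_+^2+\sum_{j=1}^r[\xi_{i,j-1}-\xi_{i,j}-2\sigma]_+^2,\qquad g(x):=\frac L{10}\sum_{i=1}^M\phi_i(\omega)-\frac\gamma Rs. \tag{12}$$
Let $L':=\Lambda_0L/10=G\kappa/(120D)$. The loss associated with block $i$ is
$$f^{(i)}(x):=\tfrac G4s-\alpha\,\omega_{i,0},\qquad\text{where } 0<\alpha\le\min\{G/4,\ L'\tau/r^2\}.$$

Lemma 3 collects the deterministic properties of this construction.

**Lemma 3.**

*(i) The function $g$ satisfies (2) and $g(x^{\rm sl})=-\gamma$, and $\|\nabla f^{(i)}\|\le G/2$.*

*(ii) Let $I\subseteq\{1,\dots,M\}$ satisfy $2|I|\tau^2\le R^2$, and let*
$$y_I:=\Big(\tau\sum\nolimits_{i\in I}\big(e_{i,0}+r^{-1/2}\textstyle\sum_{j=1}^re_{i,j}\big),\ 0\Big).$$
*Then $y_I\in K$ and $\|y_I\|^2=2|I|\tau^2$. Moreover, $f^{(i)}(y_I)=-\alpha\tau$ for $i\in I$, and $f^{(i)}(y_I)=0$ otherwise.*

*(iii) Every $x\in X$ satisfies $f^{(i)}(x)+\Lambda_0g(x)\ge-\frac54\alpha\tau$. If $|\omega_{i,r}|<\sigma$, then $f^{(i)}(x)+\Lambda_0g(x)\ge-\frac38\alpha\tau$.*

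*Proof.* (i) The function $\sum_i\phi_i$ is a sum of terms $[\langle p,\omega\rangle-b]_+^2$. For an increment $\Delta$, the linearization error of such a term lies between $0$ and $\langle p,\Delta\rangle^2$. The terms $[\omega_{i,0}-\tau]_+^2$ contribute at most $\|\Delta\|^2$ in total. The chain terms contribute at most $4\|\Delta\|^2$, because $(a-b)^2\le2a^2+2b^2$ and each coordinate occurs in at most two of them. This gives (2). The other claims are immediate.

(ii) At $y_I$, the numbers $\xi_{i,0},\dots,\xi_{i,r}$ are equal for each $i$, and $\omega_{i,0}\le\tau$. Hence every $\phi_i$ vanishes and $g(y_I)=0$. The remaining claims follow from orthonormality.

(iii) Since $\Lambda_0\gamma/R=G/4$, the variable $s$ cancels, and
$$f^{(i)}(x)+\Lambda_0g(x)\ge L'\phi_i(\omega)-\alpha\,\omega_{i,0}.$$
For $A>0$, the minimum over $u$ of $A[u-b]_+^2-\alpha u$ is $-\alpha b-\alpha^2/(4A)$. Taking $A=L'$ and $b=\tau$, and using $\alpha\le L'\tau$, gives the first bound.

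If $|\omega_{i,r}|<\sigma$, the Cauchy–Schwarz inequality gives
$$\phi_i(\omega)\ge\tfrac1r[\xi_{i,0}-\xi_{i,r}-2r\sigma]_+^2\ge\tfrac1{r^2}[\omega_{i,0}-3r^{3/2}\sigma]_+^2=\tfrac1{r^2}[\omega_{i,0}-\tau/8]_+^2.$$
Taking $A=L'/r^2$ and $b=\tau/8$, and using $\alpha\le L'\tau/r^2$, gives the second bound. ∎

Now divide an initial segment of the rounds into $M$ consecutive blocks of prescribed lengths. In block $i$, let the loss be $f^{(i)}$ plus a fixed function that does not depend on the vectors $e_{i,j}$. Let $q_i$ be the number of queries made in the rounds of block $i$. Lemma 4 shows that the learner is unlikely to reach the end of chain $i$ with fewer than $r$ such queries.

**Lemma 4.** *Let $(e_{i,j})$ be a uniformly random orthonormal family, independent of the learner's random seed. If $d$ is large enough, depending only on $T,Q,M,r$ and $R/\sigma$, then the following event $\mathcal A$ has probability at least $7/8$: for every $i$ with $q_i<r$, all points played in block $i$ satisfy $|\omega_{i,r}|<\sigma$.*

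*Proof.* We run the learner in an auxiliary game in which the vectors are *released* in lexicographic order:

- $e_{i,0}$ is released at the start of block $i$;
- for $1\le j\le r$, the vector $e_{i,j}$ is released right after the $j$th query of block $i$ is submitted;
- all remaining vectors of chain $i$ are released when block $i$ ends.

Each query is answered using (12) with every term that involves an unreleased vector deleted. All answers and losses are thus functions of the released vectors.

A *move* is a query or a play within the $M$ blocks. Call a move *clean* if its component $\omega$ satisfies $|\langle e,\omega\rangle|<\sigma$ for every vector $e$ that is unreleased when the move is submitted.

Suppose that the $j$th query of block $i$ is clean. The deleted terms are the chain terms of $\phi_i$ with index at least $j+1$, and all terms of $\phi_{i'}$ with $i'>i$. These involve only vectors that were unreleased at submission. Since $\sigma<\tau$, they all vanish in a neighborhood of the query, so the auxiliary answer is the true one. By induction, if all auxiliary moves are clean, the two games coincide through block $M$. In that case $\mathcal A$ holds, because $e_{i,r}$ stays unreleased throughout block $i$ when $q_i<r$.

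It remains to bound the probability of an unclean move. Fix the seed, a move number, and an integer $\nu<\bar M:=M(r+1)$. The event that this move is submitted with exactly $\nu$ vectors released is determined by the first $\nu$ vectors. On that event, so is the move itself. Given these vectors, each later vector $e$ is uniform on the unit sphere of a subspace of dimension $d-\nu$. Hence $\mathbb E\langle e,\omega\rangle^2\le\|\omega\|^2/(d-\bar M)$.

There are at most $T+Q$ moves, and each has $\|\omega\|\le R$. By Markov's inequality and a union bound, some move is unclean with probability at most
$$\frac{(T+Q)\bar MR^2}{\sigma^2(d-\bar M)}.$$
This is at most $1/8$ for large $d$. ∎

By Lemma 3(iii), every round $t$ of block $i$ satisfies
$$f^{(i)}(x_t)+\Lambda_0g(x_t)+\alpha\tau\ge\alpha\tau\Big(\tfrac58-\tfrac78\mathbf 1\{q_i\ge r\}-\tfrac78\mathbf 1\{\mathcal A^c\}\Big). \tag{13}$$

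### 4.2. Lower Bound for Convex Losses

Proposition 4 applies (13) to $n$ blocks of equal length.

**Proposition 4.** *Let $n\le T$ and $r$ be positive integers with $nr\ge2Q$. For all sufficiently large $d$ and every learner, there is an instance with linear losses on which*
$$\mathbb E\,\mathrm{Reg}_T^+\ge c\,GDT\min\Big\{\frac1{\sqrt n},\ \frac\kappa{nr^2}\Big\}.$$

*Proof.* Take $M=n$, $\tau=R/\sqrt{2n}$ and $\alpha=\min\{G/4,L'\tau/r^2\}$. Each block has $B=\lfloor T/n\rfloor\ge T/(2n)$ rounds, and the loss in block $i$ is $f^{(i)}$. In any remaining rounds, the loss is $Gs/4$.

Use the comparator $y=y_{\{1,\dots,n\}}$. In the remaining rounds, $f_t(y)=0$ and $f_t+\Lambda_0g=L'\sum_i\phi_i\ge0$. At most $Q/r\le n/2$ blocks have $q_i\ge r$. Taking expectations in (13) over the seed and the vectors, we obtain
$$\mathbb E\,\mathrm{Reg}_T^+\ge nB\alpha\tau\Big(\frac58-\frac7{16}-\frac7{64}\Big)\ge\frac5{128}T\alpha\tau.$$
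The same bound then holds for some fixed choice of the vectors. Finally,
$$\alpha\tau=GD\min\Big\{\frac1{12\sqrt{2n}},\ \frac\kappa{2160\,nr^2}\Big\}.\qquad∎$$

Optimizing over $n$ and $r$ recovers all three regimes of Corollary 1.

**Theorem 3.** *Let $1\le Q\le T$. For all sufficiently large $d$ and every learner, there is an instance with one constraint and linear losses on which*
$$\mathbb E\,\mathrm{Reg}_T^+\ge c\,GD(\sqrt T+T\Psi).$$
*Consequently, (3) holds.*

*Proof.* It suffices to prove a lower bound of the order of each term separately.

For the term $\sqrt T$, we use the classical random-sign argument. Let $g(x)=-\gamma s/R$ and $f_t(x)=\frac G4(s+\epsilon_t\omega_1)$, where $\omega_1$ is the first coordinate of $\omega$ and the $\epsilon_t$ are independent uniform signs. Then $\mathbb E[f_t(x_t)+\Lambda_0g(x_t)]=0$. The best point of $K$ has total loss $-\frac{GR}4|\sum_t\epsilon_t|$, and $\mathbb E|\sum_t\epsilon_t|\ge\sqrt{T/3}$.

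For the term $T\Psi$, we apply Proposition 4 in three cases. In each case $n\le Q\le T$ and $nr\ge2Q$.

*Case $Q\ge\kappa^2$.* Here $\Psi=\kappa/Q\le Q^{-1/2}$. Take $n=Q$ and $r=2$. The minimum in Proposition 4 equals $\Psi/4$.

*Case $\sqrt\kappa\le Q<\kappa^2$.* Here $\Psi^3=\kappa/Q^2$ and $1\le\Psi^{-2}\le Q$. Take $n=\lceil\Psi^{-2}\rceil\le2\Psi^{-2}$ and $r=\lceil2Q\Psi^2\rceil\le3Q\Psi^2$. Then $n^{-1/2}\ge\Psi/\sqrt2$ and $\kappa/(nr^2)\ge\kappa/(18Q^2\Psi^2)=\Psi/18$.

*Case $Q<\sqrt\kappa$.* Here $\Psi=1$. Take $n=1$ and $r=2Q$. The minimum is at least $1/4$.

A learner that plays only feasible points has $\mathrm{Reg}_T\ge\mathrm{Reg}_T^+$. Together with Corollary 1, this proves (3). ∎

For $1\le\kappa\le\sqrt T$, it follows that $\Theta(\kappa\sqrt T)$ evaluations are necessary and sufficient for regret $\mathcal O(GD\sqrt T)$.

The theorem also separates the online problem from the offline one. For fixed $\kappa$ and large $T$, average regret $\varepsilon$ requires order $1/\varepsilon$ evaluations. The offline problems of Zhang and Lan (2022) and Wu et al. (2026) need only $\mathcal O(1/\sqrt\varepsilon)$. Online, acceleration helps only in the regime $Q<\kappa^2$.

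### 4.3. Strongly Convex Losses and Projection Oracles

The same construction yields two further results, which are proved in Appendix B. The first shows that Proposition 3 has the right dependence on both $\chi$ and $T$.

**Theorem 4.** *Suppose that $\mu D\le G/2$, $\chi\ge2880$, $T\ge\chi^4$ and $Q\le c\,\chi\ln T$. For all sufficiently large $d$ and every learner, there is an instance with $\mu$-strongly convex quadratic losses on which*
$$\mathbb E\,\mathrm{Reg}_T^+\ge c\min\{\kappa GD,\ G^2/\mu\}\sqrt T.$$

Thus, in this parameter range and for large $T$, logarithmic regret needs $\Theta(\chi\log T)$ evaluations. A sufficiently small constant fraction of that budget already forces regret of order at least $\sqrt T$.

The second result concerns a stronger oracle.

**Proposition 5.** *Suppose that each query may also return the Euclidean projection onto $K$ of the queried point, which may be any point within distance $D$ of $X$. Then, for $1\le Q\le T$, the minimax regret is*
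$$\Theta\big(GD\,(\sqrt T+T\min\{Q^{-1/2},\ \kappa/Q\})\big).$$

When $Q\ge\kappa^2$, an exact projection is therefore worth no more than a gradient evaluation, up to a constant factor. Taking $\kappa\ge\sqrt Q$ shows that the trade-off $T/\sqrt Q$ cannot be improved for general convex sets, even with projections. The gain in (3) depends on smoothness in an essential way.

## 5. Conclusion

We have determined, up to absolute constants, the dimension-free minimax regret of OCO with convex smooth constraints and a budget of $Q\le T$ constraint evaluations. OACS attains this regret while playing only feasible points, and neither randomization nor long-term feasibility allows a better order. For a fixed condition number, optimal regret requires $\Theta(\sqrt T)$ evaluations for convex losses and $\Theta(\log T)$ for strongly convex losses.

Our methods need a strictly feasible point and an upper bound on $L$, and our lower bounds need high dimension. For strongly convex losses, we have found the budget required for logarithmic regret, but not the whole trade-off at smaller budgets.

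## Appendix A. Proofs for Section 3

*Proof of Theorem 2.* Since $\rho B_k\le W_{k-1}$, the weights in (11) are nonnegative, and they sum to one. Hence $a_k\in X$. By (7), $h(z_t)\le u_t$. As in Lemma 2, this gives $x_t\in K$ and $\|x_t-z_t\|\le Du_t/\gamma$.

Fix $y\in K$ and let $d_t=\|y-z_t\|^2$. We have $d_t\le\|x_t-y\|^2+2D\|x_t-z_t\|$. Strong convexity therefore yields
$$f_t(x_t)-f_t(y)\le\langle c_t,z_t-y\rangle-\tfrac\mu2d_t+(G+\mu D)\|x_t-z_t\|\le\langle c_t,z_t-y\rangle-\tfrac\mu2d_t+\Lambda u_t. \tag{14}$$

Next, apply Lemma 1 to (10). For $t\ge2$, also use
$$\langle c_{t-1},z_{t-1}-z_t\rangle\le\frac{G^2}{\mu(t-1)}+\frac{\mu(t-1)}4\|z_t-z_{t-1}\|^2.$$
For $t\in\mathcal T_k$, this gives
$$\langle c_{t-1},z_{t-1}-y\rangle+\Lambda u_t\le\frac{G^2}{\mu(t-1)}+\frac{\mu(t-1)}4(d_{t-1}-d_t)+\frac\rho2\big(\|y-a_{k-1}\|^2-d_t\big),$$
where the first term on the right is omitted for $t=1$.

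Sum over $t\le T$, noting that
$$\sum\nolimits_{t=1}^T(t-1)(d_{t-1}-d_t)=\sum\nolimits_{t=1}^Td_t-Td_T.$$
Then add $\langle c_T,z_T-y\rangle\le\frac{G^2}{\mu T}+\frac{\mu T}4d_T$. Combining the result with (14), we obtain
$$\sum_{t=1}^T\big(f_t(x_t)-f_t(y)\big)\le\frac{G^2}\mu\sum_{t=1}^T\frac1t+\frac12\sum_{t=1}^T\Big(\rho\|y-a_{k(t)-1}\|^2-\big(\rho+\tfrac\mu2\big)d_t\Big). \tag{15}$$

If round $T$ falls inside a stage, end that stage at $T$ and define its $W_k$ and $a_k$ using the shorter length. The inequality $\rho B_k\le W_{k-1}$ remains valid. Jensen's inequality applied to (11) gives
$$\sum\nolimits_{t\in\mathcal T_k}\Big(\rho\|y-a_{k-1}\|^2-\big(\rho+\tfrac\mu2\big)d_t\Big)\le W_{k-1}\|y-a_{k-1}\|^2-W_k\|y-a_k\|^2.$$
The last sum in (15) thus telescopes, and it is at most $W_0D^2=\kappa D(G+\mu D)$. ∎

*Proof of Proposition 3.* Since $W_{k-1}\ge\rho$, we have $B_k\ge W_{k-1}/(2\rho)$. Hence $W_k\ge(1+\frac1{4\chi})W_{k-1}$. If stage $k$ begins within the first $T$ rounds, then $W_{k-1}\le\rho+\mu T/2$. It follows that
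$$\Big(1+\frac1{4\chi}\Big)^{k-1}\le1+\frac T{2\chi}.$$
Take logarithms and use $\ln(1+\frac1{4\chi})\ge\frac1{1+4\chi}$. ∎

## Appendix B. Proofs for Section 4.3

*Proof of Theorem 4.* Since $\mu D\le G/2$, we have $\frac23\chi\le G\kappa/(\mu D)\le\chi$. Hence $L'/(16\mu)$ lies in $[\chi/2880,\chi/1920]$, and in particular it is at least one. Set
$$r=1,\qquad n=\Big\lfloor\frac{L'}{16\mu}\Big\rfloor,\qquad\tau=\min\Big\{\frac R{\sqrt{2n}},\frac G{4L'}\Big\},\qquad\alpha=L'\tau,\qquad J=\Big\lfloor\log_{16}\frac{\sqrt T}n\Big\rfloor.$$
We have $n\ge\chi/5760$. Also, $T\ge\chi^4\ge(16n)^4$ implies $J\ge\frac14\log_{16}T$. For a small enough $c$, it follows that $Q\le nJ/4$.

Use $M=nJ$ blocks, grouped into $J$ consecutive epochs. Epoch $j$ has $n$ blocks, each of length $B_j=16^{j-1}\lceil\sqrt T\rceil$. The total number of rounds used is at most $2n16^J\sqrt T/15\le T$. In block $i$, let the loss be $f^{(i)}(x)+\frac\mu2\|x\|^2$.

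In this game, some epoch $j$ contains at most $Q/J\le n/4$ queries in expectation over the seed and the vectors. Let $I$ be the set of its blocks, and let $y=y_I$. In all rounds after epoch $j$, replace the loss by $\frac G4s+\frac\mu2\|x-y\|^2$. This does not affect the first $j$ epochs. All losses are $\mu$-strongly convex, and their gradients have norm at most $G/2+\mu D\le G$ on $X$.

Let $\Delta_t:=f_t(x_t)+\Lambda_0g(x_t)-f_t(y)$, so that $\mathrm{Reg}_T^+\ge\sum_t\Delta_t$. Note that $\frac\mu2\|y\|^2=\mu n\tau^2\le\alpha\tau/16$. We bound $\Delta_t$ on three ranges of rounds.

- After epoch $j$, we have $f_t(y)=0$ and $f_t+\Lambda_0g\ge0$. Hence $\Delta_t\ge0$.
- Before epoch $j$, there are at most $nB_j/15$ rounds. By Lemma 3, each has $\Delta_t\ge-(\frac54+\frac1{16})\alpha\tau$. Their total is at least $-\frac7{80}nB_j\alpha\tau$.
- In epoch $j$, the expected number of blocks with $q_i\ge1$ is at most $n/4$. By (13), the expected total is at least $nB_j\alpha\tau(\frac58-\frac7{32}-\frac7{64}-\frac1{16})=\frac{15}{64}nB_j\alpha\tau$.

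Adding these bounds gives
$$\mathbb E\,\mathrm{Reg}_T^+\ge\tfrac18nB_j\alpha\tau\ge\tfrac18nL'\tau^2\sqrt T,$$
and the same holds for some fixed choice of the vectors. Since $n\ge L'/(32\mu)$,
$$nL'\tau^2=\min\Big\{\frac{L'R^2}2,\frac{nG^2}{16L'}\Big\}\ge\min\Big\{\frac{\kappa GD}{2160},\frac{G^2}{512\mu}\Big\}.\qquad∎$$

*Proof of Proposition 5.* For the upper bound, use OACS if $Q\ge\kappa^2$. Otherwise, run projected online gradient descent on at most $Q$ blocks of length $B=\lceil T/Q\rceil$, with stepsize $D/(GB\sqrt Q)$. Its steps have length at most $D$, and the standard bound (Zinkevich 2003) gives regret at most $GDB\sqrt Q\le2GDT/\sqrt Q$.

For the lower bound, the term $\sqrt T$ from Theorem 3 holds even when $K$ is known. It covers the case $Q>T/2$. For $Q\le T/2$, we apply Proposition 4 with $r=1$ and $n=2Q$. It suffices to check that Lemma 4 remains valid for the stronger oracle when $r=1$.

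Once a query has been submitted in block $i$, all vectors of chains $1,\dots,i$ are released. In the auxiliary game, answer it with the projection onto
$$K_i:=\Big\{x\in X:\ \tfrac L{10}\sum\nolimits_{i'\le i}\phi_{i'}(\omega)\le\tfrac\gamma Rs\Big\}\supseteq K,$$
which depends only on released vectors.

Let $(\omega,s)$ be a clean query, and let $(\omega',s')$ be its projection onto $K_i$. Let $\omega_\perp$ and $\omega'_\perp$ be the components of $\omega$ and $\omega'$ orthogonal to the first $i$ chains. Replacing $\omega'_\perp$ by any vector of no larger norm in the same subspace keeps $(\omega',s')$ in $K_i$. Thus $\omega'_\perp$ is the projection of $\omega_\perp$ onto a ball centered at the origin. That is, $\omega'_\perp=\lambda\omega_\perp$ for some $\lambda\in[0,1]$.

All coordinates of $\omega'$ along later chains are therefore less than $\sigma$ in absolute value, and $\phi_{i'}(\omega')=0$ for $i'>i$. Hence $(\omega',s')\in K$. Since $K\subseteq K_i$, this point is also the projection onto $K$, so the auxiliary answer is the true one. The rest of the proof of Lemma 4 is unchanged, with the bound $\|\omega\|\le R$ replaced by $\|\omega\|\le4R$. ∎
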